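\documentclass[journal,onecolumn]{IEEEtran}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\Ex}{\mathcal{E}}

\begin{document}
\allowdisplaybreaks

\title{Exact Worst-Case Mean Waiting Time of the GI/GI/1 Queue Away from Resonances}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the largest mean waiting time of a GI/GI/1 queue whose interarrival and service times have given means and variances. A long-standing conjecture identified it with the limiting value of an explicit pair of two-point distributions. The conjecture was recently disproved, which left the true value unknown. We determine this value exactly for most parameters in two regimes, both with arbitrary service time variance. The first is light traffic, with arbitrary arrival variance. The second is small arrival variance, at every traffic intensity not of the form $1-1/k$. In both, the conjectured value is exact whenever one ratio of the parameters satisfies an explicit Diophantine condition, and a condition of this form is also necessary. Hence the conjecture holds on a set that is nowhere dense but has positive measure, and that misses only an exponentially small fraction of the light traffic regime. On the exceptional set we bound the error. The proof rests on a semi-Bernoulli comparison that was introduced for energy harvesting channels.
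\end{abstract}

\section{Introduction}

The delay in a single-server queue depends on the full distributions of the interarrival and service times, but often only their means and variances are known. The natural performance guarantee is then the largest mean waiting time compatible with these four numbers. The search for it goes back to the bounds of Kingman \cite{Kingman}, Marshall \cite{Marshall} and Daley \cite{Daley}. These bounds are accurate to leading order in heavy traffic, but in general they are not tight.

For exponential service times the worst interarrival time is a scaled Bernoulli variable, so that customers arrive in batches \cite{Whitt}. Daley, Kreinin and Trengove \cite{DKT} combined such arrivals with service times that are almost constant, except for a very rare and very long service. The \emph{two-point conjecture} asserts that this combination gives the tight bound. Chen and Whitt computed the conjectured value \cite{CW20}, and gave sufficient conditions for two-point laws to be extremal \cite{CW21}. If the variance is replaced by the mean absolute deviation, convexity identifies the extremal laws \cite{MAD}. No such argument is available for the variance, and for a fixed service law Bernoulli arrivals need not be the worst \cite{WW}. Very recently the conjecture was disproved in \cite{Counter}, by splitting the service time into three values. This leaves open what the tight bound is. To our knowledge it has not been determined for any parameters with positive arrival variance.

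In this work we determine it for a set of parameters of positive measure, and show that the answer depends on arithmetic. In the Bernoulli queue, a resonance occurs when $n$ service times almost exactly fill $j$ gaps between batches. We prove that the conjectured value is the exact worst case, over all pairs of distributions, provided that each resonance is missed by a margin slightly larger than its probability. We prove this in light traffic, and also for small arrival variance at every traffic intensity outside the sequence $\frac12,\frac23,\frac34,\dots$. The probabilities decay exponentially in $j$, so most parameters qualify.

Our starting point is an idea of Shaviv and \"Ozg\"ur \cite{SO17}, which builds on \cite{SO16}. To analyze a battery with random recharges, they replace all arrivals below a critical level $E_c$ by arrivals in $\{0,E_c\}$ with the same mean. By concavity this can only hurt, and the resulting \emph{semi-Bernoulli} process has a regenerative structure that can be analyzed. We apply the same modification to the interarrival times. It increases their variance, so it leaves the class over which we optimize. However, for a suitable $E_c$ it always produces smaller batches than the Bernoulli law does. The deficit controls the distance from that law and pays for all error terms, which is why the comparison gives an exact result here, rather than a constant gap.

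We do not solve the problem for all parameters. Outside the two regimes the tight bound remains open, and the constants delimiting the regimes are not computed.

\section{System Model}

We write $x^+=\max(x,0)$. Customers are served in order of arrival. The interarrival times $U_i$ and the service times $V_i$ are independent sequences of i.i.d.\ copies of nonnegative random variables $U$ and $V$. We normalize $\E U=1$ and put
\[
\rho=\E V\in(0,1),\quad d=1-\rho,\quad \sigma^2=\Var V,\quad c=\Var U>0,\quad b=\E U^2=1+c,\quad p=1/b .
\]
Let $S_n=\sum_{i\le n}(V_i-U_i)$. The stationary waiting time is $W=\sup_{n\ge0}S_n$, and we write $\W(U,V)=\E W$. The quantity of interest is
\[
\Theta=\sup \W(U,V),
\]
where the supremum is over all laws of $U$ and $V$ with the given $\rho$, $c$ and $\sigma^2$.

The \emph{Bernoulli queue} has constant service time $\rho$ and interarrival time $U_0\in\{0,b\}$, with $\Pr(U_0=b)=p$. In this queue $S_n$ takes the value $G_{n,j}$ with probability $\beta_{n,j}$, where
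\[
G_{n,j}=n\rho-jb,\qquad \beta_{n,j}=\binom nj p^j(1-p)^{n-j},\qquad 0\le j\le n .
\]

\section{Preliminary Discussion}

\subsection{Background}

We use three classical facts, valid whenever $U$ and $V$ have finite variance and $\E V<\E U=1$; see \cite[Chs.~VIII and X]{Asmussen} and \cite[Sec.~XII.7]{Feller}. The first is Spitzer's formula,
\begin{equation}\label{eq:spitzer}
\W(U,V)=\sum_{n\ge1}\frac1n\,\E S_n^+ .
\end{equation}
For the second, take $W,U,V$ independent and let $Y=(U-V-W)^+$. Let $\tau=\min\{n\ge1:S_n\le0\}$, and let $I=-S_\tau$ be the idle period. Then $(W+V-U)^+$ has the law of $W$, $\E Y=d$, $\E I=d\,\E\tau<\infty$, and \cite{Kingman,Marshall}
\begin{equation}\label{eq:idle}
\W(U,V)=\frac{c+\sigma^2-\Var Y}{2d}=\frac{c+\sigma^2+d^2}{2d}-\eta,\qquad \eta:=\frac{\E I^2}{2\,\E I}.
\end{equation}
The third is the Sparre Andersen identity $\sum_{n\ge0}\Pr(\tau>n)z^n=\exp\sum_{n\ge1}\Pr(S_n>0)z^n/n$. Differentiating it and letting $z\uparrow1$ gives
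\begin{equation}\label{eq:sparre}
\sum_{n\ge1}n\Pr(\tau\ge n)=\E\tau\Big(1+\sum_{n\ge1}\Pr(S_n>0)\Big).
\end{equation}

The two-point conjecture states that $\Theta=\bar\Theta$, where
\begin{equation}\label{eq:conj}
\bar\Theta=\Theta_0+\frac{\sigma^2}{2d},\qquad
\Theta_0=\W(U_0,\rho)=\rho c+\sum_{n\ge j\ge1}\frac{\beta_{n,j}}{n}\,G_{n,j}^+ .
\end{equation}
Here $\rho c$ is the contribution of $j=0$ to \eqref{eq:spitzer}. The term $\sigma^2/(2d)$ comes from the following result of \cite{DKT}, whose short proof is recalled in Appendix~\ref{app:rare}.

\begin{lemma}\label{lem:rare}
For every admissible $U$, we have $\Theta\ge\W(U,\rho)+\sigma^2/(2d)$. In particular $\Theta\ge\bar\Theta$.
\end{lemma}

\subsection{Preliminary Results}

Fix $0<\zeta\le\frac13$ and let $E_c=\zeta b$. Following \cite{SO17}, set $\hat U=U$ if $U>E_c$. Otherwise set $\hat U=E_c$ with probability $U/E_c$, and $\hat U=0$ with the remaining probability. Let
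\[
q=\Pr(\hat U>0)=\frac{\E\min(U,E_c)}{E_c},\qquad \hat b=\frac1q,\qquad \delta=1-\frac pq=\frac{b-\hat b}{b}.
\]
Let $Z$ have the law of $\hat U$ given $\hat U>0$, so that $Z\ge E_c$ and $\E Z=\hat b$.

The modified customers arrive in batches of geometric size, separated by gaps $Z_i$. Let $M_j$ be a sum of $j$ independent geometric variables on $\{1,2,\dots\}$ with parameter $q$, and define
\[
\B(q,Z,V)=\sum_{j\ge1}\frac1j\,\E\Big(\sum_{i\le M_j}V_i-\sum_{i\le j}Z_i\Big)^+ .
\]
This is the mean waiting time of a batch; the reduction to batches is used for Bernoulli arrivals in \cite{CW20}. The functional $\B$ is stochastically increasing in $V$ and decreasing in $Z$, and it decreases in $q$.

\begin{lemma}\label{lem:semi}
We have $\delta\ge0$, and for every service time $V$,
\begin{equation}\label{eq:batch}
\W(U,V)\le(\hat b-1)\,\E V+\B(q,Z,V),\qquad \Theta_0=\rho c+\B(p,b,\rho).
\end{equation}
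If $\phi\ge0$ satisfies $\phi(1-\zeta)\le(1-2\zeta)\Gamma$, and $\phi(x)\le\Gamma x^2$ for $x<1-\zeta$, then $\E\phi(1-Z/b)\le\Gamma\delta$. In particular,
\begin{equation}\label{eq:Zvar}
\E(b-Z)^2\le\tfrac43\,b^2\delta .
\end{equation}
\end{lemma}

The proof is in Appendix~\ref{app:semi}. We will work in the following two regimes.
\begin{itemize}
\item[(L)] $\rho$ is small, and $c>0$ is arbitrary.
\item[(S)] $\rho\in(0,1)$ is fixed, $1/d$ is not an integer, and $c$ is small.
\end{itemize}
Constants are absolute in (L), and may depend on $\rho$ in (S). The notation $o(\cdot)$ refers to $\rho\to0$, uniformly in $c$, in (L), and to $c\to0$ in (S).

Put $\Lambda=bd$. Call a pair $n\ge j\ge1$ \emph{far} if $G_{n,j}\le-j\Lambda/2$, and \emph{near} otherwise. With $\lambda=2\rho/(1+\rho)<1$, a near pair satisfies
\begin{equation}\label{eq:near}
j<\lambda np,\qquad n>\frac{jb}{2\rho}.
\end{equation}

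\begin{lemma}\label{lem:binom}
In both regimes there is $\omega=o(\rho^2)$ such that every near pair satisfies
\[
\beta_{n,j}\le\omega e^{-np/6}\le\omega e^{-j/12}.
\]
In (L) one can take $\omega=e^{-1/(12\rho)}$.
\end{lemma}

This is a binomial tail estimate, proved in Appendix~\ref{app:binom}.

\section{Main Result}

We first explain informally why arithmetic enters. The term $(n,j)$ of \eqref{eq:conj} is a convex function of $G_{n,j}$ with a corner at zero. Adding a symmetric noise of size $x$ to $S_n$ raises this term by an amount of order $\beta_{n,j}(x-|G_{n,j}|)^+/n$. The noise uses up variance, which costs an amount of order $x^2/n$ elsewhere. The trade is therefore profitable roughly when $|G_{n,j}|$ is smaller than $\beta_{n,j}$. Our main result says that no other change of the distributions, small or large, is profitable.

Define the set of \emph{resonances}
\[
\Res=\{(n,j):\ n\ge j\ge1,\ |G_{n,j}|\le\rho d/2\}.
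\]
It contains at most one pair for each $j$. Every resonance is a near pair, and has $j<n\le2jb/\rho$.

\begin{theorem}\label{thm:main}
There are absolute constants $\rho_0>0$ and $A$ such that, for all $\rho\le\rho_0$, $c>0$ and $\sigma^2\ge0$,
\begin{equation}\label{eq:main}
\bar\Theta\le\Theta\le\bar\Theta+\Ex,\qquad
\Ex:=\sum_{(n,j)\in\Res}\frac{\beta_{n,j}}{n}\big(Aj^3\beta_{n,j}-|G_{n,j}|\big)^+ .
\end{equation}
The same holds for every $\rho\in(0,1)$ such that $1/(1-\rho)$ is not an integer, all $0<c\le c_0$ and all $\sigma^2\ge0$, where $c_0>0$ and $A$ depend only on $\rho$. In particular, in both cases $\Theta=\bar\Theta$ whenever
\begin{equation}\label{eq:dioph}
|n\rho-jb|\ge Aj^3\beta_{n,j}\qquad\text{for all }(n,j)\in\Res .
\end{equation}
\end{theorem}

The next theorem shows that \eqref{eq:dioph} is necessary, up to the constant and the power of $j$. Its proof is a quantitative use of atom splitting, the device behind the counterexample in \cite{Counter}.

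\begin{theorem}\label{thm:converse}
(a) We have $\Theta>\bar\Theta$ for all $\sigma^2\ge0$ whenever $(\rho,c)$ lies in a certain open subset of $(0,1)\times(0,\infty)$, which contains every point with $b/\rho$ rational.

(b) The constants in Theorem~\ref{thm:main} can be chosen so that the following also holds in its two regimes. If $|G_{n,j}|\le\beta_{n,j}/(Aj)$ for some $(n,j)\in\Res$, then $\Theta\ge\bar\Theta+\beta_{n,j}^2/(Ajn)$.
\end{theorem}

\begin{corollary}\label{cor}
Let $\mathcal G$ be the set of $(\rho,c)$ for which $\Theta=\bar\Theta$ for all $\sigma^2\ge0$. Then $\mathcal G$ is nowhere dense. Moreover, for sufficiently small $r$:
\begin{enumerate}
\item For every $c>0$, all $\rho\le r$ outside a set of measure at most $e^{-1/(13r)}$ satisfy $(\rho,c)\in\mathcal G$. For all $\rho\le r$ we have $\Theta-\bar\Theta\le e^{-1/(6\rho)}$.
\item If $1/(1-\rho)$ is not an integer, all $c\le r$ outside a set of measure $O(r^2)$ satisfy $(\rho,c)\in\mathcal G$. For all $c\le r$ we have $\Theta-\bar\Theta=O(c^4)$.
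\end{enumerate}
\end{corollary}

\begin{proof}
The first claim follows from Theorem~\ref{thm:converse}(a).

For 1), let $\alpha=b/\rho$. By Lemma~\ref{lem:binom}, a violation of \eqref{eq:dioph} requires $j\alpha$ to be within $Aj^3e^{-j/12}e^{-1/(12\rho)}/\rho$ of an integer, for some $j$. Consider an interval $\alpha\in[k,k+1]$ with integer $k\ge b/r-1$, on which $1/\rho\ge1/r-1$. Summing over $j$, the violations occupy a fraction $O(e^{-1/(12r)}/r)$ of it. Passing from $\alpha$ to $\rho$ changes this fraction by at most a factor $4$. The resulting intervals cover $(0,r]$ and lie in $(0,2r]$, which gives the measure bound. Also $1/n\le2\rho$ on $\Res$, so $\Ex=O(\rho\omega^2)$.

For 2), write $k=n-j$. On $\Res$ we have $n<k/(1-\lambda)$ by \eqref{eq:near}, and $\beta_{n,j}\le2^nc^k$. If $k=1$, then $j$ is bounded and $G_{n,j}=\rho-jd-jc$. This stays away from zero, because $\rho/d$ is not an integer. Hence these pairs satisfy \eqref{eq:dioph} for small $c$. A pair with $k\ge2$ excludes a set of $c\le r$ of measure at most $2Aj^22^nr^k$, and contributes at most $Aj^34^nc^{2k}$ to $\Ex$. Summing gives $O(r^2)$ and $O(c^4)$.
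\end{proof}

\begin{remark}
As an example, take $c=1$ and $\rho=2/(k+\sqrt2)$ with $k$ an integer. Since $j\sqrt2$ is at distance at least $1/(4j)$ from the integers, $|G_{n,j}|\ge\rho/(4j)$. By Lemma~\ref{lem:binom}, condition \eqref{eq:dioph} holds for all large $k$. So $\Theta=\bar\Theta$ at these points for every $\sigma^2$, although the equality fails at points arbitrarily close to them.
\end{remark}

Section~\ref{sec:lower} proves Theorem~\ref{thm:converse}. Section~\ref{sec:upper} proves the upper bound in \eqref{eq:main}; the lower bound is Lemma~\ref{lem:rare}.

\section{Lower Bound}\label{sec:lower}

We begin with a tail bound. Let $s=d/(2b)$. Every admissible $U$ satisfies
\begin{equation}\label{eq:chernoffU}
\E e^{-sU}\le1-s+s^2b/2\le e^{-s+sd/4}.
\end{equation}
With constant service, therefore, $\E e^{sS_n}\le e^{-nd^2/(4b)}$. In the Bernoulli queue, $S_n^+$ is at most $\rho$ times the number of zero interarrival times. By symmetry, $\E S_n^+\le n\rho(1-p)\Pr(S_{n-1}>-\rho)$. Using $e^{s\rho}\le2$ and summing,
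\begin{equation}\label{eq:sumplus}
\sum_{n\ge1}\E S_n^+\le128\,\rho cb/d^4 .
\end{equation}

For $0<\epsilon\le1$ with $\epsilon^2<c$, let $b_\epsilon=b/(1+\epsilon^2)$. Let $U_\epsilon$ take each of the values $b_\epsilon(1\pm\epsilon)$ with probability $1/(2b_\epsilon)$, and be zero otherwise. Then $\E U_\epsilon=1$, $\E U_\epsilon^2=b$, and $\Pr(U_\epsilon=0)=(1-p)(1-\epsilon^2/c)$. So the probability that exactly $j$ of $n$ interarrival times are nonzero is at least $(1-\epsilon^2/c)^n\beta_{n,j}$.

On this event $S_n\ge G_{n,j}+N$, where $N$ is $b_\epsilon\epsilon$ times a sum of $j$ independent signs. For symmetric $N$ and constant $G$,
\[
\E(G+N)^+=G^++\tfrac12\E(|N|-|G|)^+ ,
\]
and here $\E|N|\ge b\epsilon/2$ when $j\ge1$. We keep this gain for a single pair $(n,j)$ and discard it for the others. By \eqref{eq:spitzer} and \eqref{eq:sumplus},
\begin{equation}\label{eq:gain}
\W(U_\epsilon,\rho)\ge\Theta_0-\frac{128\rho b\epsilon^2}{d^4}+\Big(1-\frac{\epsilon^2}{c}\Big)^n\frac{\beta_{n,j}}{4n}\big(b\epsilon-2|G_{n,j}|\big).
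\end{equation}

If $b/\rho$ is rational, then $G_{n,j}=0$ for some $n>j\ge1$, and \eqref{eq:gain} exceeds $\Theta_0$ for small $\epsilon$. For this $\epsilon$, both $\W(U_\epsilon,\rho)$ and $\Theta_0$ are locally continuous in $(\rho,c)$, because the series \eqref{eq:spitzer} converge locally uniformly by \eqref{eq:chernoffU}. Lemma~\ref{lem:rare} now gives part (a).

For part (b), write $\beta=\beta_{n,j}$ and $a=d^4/8192$. Choose $\epsilon$ so that $y:=b\epsilon=a\beta/j$. We have $\beta\le\omega$, and also $\beta\le n(1-p)=nc/b$ because $n>j$. Since $n\le2jb/\rho$, it follows that $n\epsilon^2/c\le4\omega/\rho^2=o(1)$. Hence $(1-\epsilon^2/c)^n\ge\frac12$ eventually. Moreover $\rho b\epsilon^2\le2jy^2/n$. If $|G_{n,j}|\le y/4$, then \eqref{eq:gain} gives
\[
\W(U_\epsilon,\rho)-\Theta_0\ge\frac1n\Big(\frac{\beta y}{16}-\frac{256jy^2}{d^4}\Big)=\frac{a\beta^2}{32jn}.
\]
So any $A\ge32/a$ works. Enlarging $A$ preserves \eqref{eq:main}. This proves Theorem~\ref{thm:converse}.

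\section{Upper Bound}\label{sec:upper}

The proof has three parts. We first show that a queue which beats $\bar\Theta$ is close to the Bernoulli queue. We then bound the waiting time of such a queue when its service times are bounded. Finally we remove the boundedness assumption.

We start by fixing constants. Let
\[
\psi(x)=\sum_{j\ge1}(x-jd)^+ .
\]
For $kd<x<(k+1)d$ we have $x\psi'(x)-2\psi(x)=k\big((k+1)d-x\big)\ge0$. Hence $\psi(x)/x^2$ is nondecreasing for $x>0$.

In (L), assume $\rho\le\frac12$ and take $\zeta=\frac13$. In (S), $1/d$ is not an integer, so $\psi$ is linear near $1$ and $\psi'(1)>2\psi(1)$. We can therefore choose $\zeta\le\frac13$ such that
\[
\Gamma:=\frac{\psi(1-\zeta)}{1-2\zeta}<\psi(1).
\]
By the monotonicity of $\psi(x)/x^2$, Lemma~\ref{lem:semi} applies with $\phi=\psi$. Thus
\begin{equation}\label{eq:psiZ}
\E\psi(1-Z/b)\le\Gamma\delta\qquad\text{in (S)}.
\end{equation}

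Put $L=13b/d^3$. Fix a constant $\kappa>0$ with $3\kappa\le d^4/52$ and, in (S), also $3\kappa\rho\le\psi(1)-\Gamma$. Then fix $0<\theta\le\frac1{24}$ with $320\theta^2/d\le\kappa/8$. Below, $C$ denotes constants that may depend on $\zeta$ and $\theta$, but not on $A$. All limits are taken along a sequence of queues with $\rho\to0$ in (L), or $c\to0$ in (S).

\subsection{Nearly Extremal Queues}

\begin{proposition}\label{prop:close}
If $\W(U,V)\ge\bar\Theta$ along the sequence, then $\delta\to0$ and $\E|V-\rho|\to0$.
\end{proposition}

\begin{proof}
Since $\Theta_0\ge\rho c$, \eqref{eq:idle} gives $\Var Y\le c(1-2\rho d)$. Let $T=W+V$.

In (S), $\delta\le1-p\to0$. Also $Y\to d$ and $U\to1$ in probability, so $T\to\rho$ in probability. As $W$ has the law of $(T-U)^+$, we get $W\to0$, and hence $V\to\rho$, in probability. Thus $\E|V-\rho|=2\E(\rho-V)^+\to0$.

In (L), $\E|V-\rho|\le2\rho\to0$. Let $H=\min(U,T)=U-Y$, so that $\E H=\rho$. The bound on $\Var Y$ implies
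\[
2\E[UH]-\E H^2\ge2\rho b-2\rho^2b .
\]
Given $T$, the ratio $H/U$ is nonincreasing in $U$. Chebyshev's association inequality under the size-biased law of $U$ therefore gives $\E[UH]\le\rho b$; this is the inequality behind the bound in \cite{Daley}. Consequently
\[
\E H^2\le2\rho^2b,\qquad \E[UH]\ge\rho b(1-\rho).
\]
Next, $H\ge\min(U,E_c)\min(T,E_c)/E_c$, so $\E\min(T,E_c)\le\rho\hat b$. In particular $\Pr(T>E_c)\le3\rho$. Splitting on the event $\{T>E_c\}$, which is independent of $U$, and applying the Cauchy--Schwarz inequality,
\[
\rho b(1-\rho)\le\E[UH]\le\rho\hat b+\sqrt{3\rho b}\,\sqrt{2\rho^2b}.
\]
Hence $\delta\le\rho+\sqrt{6\rho}\to0$.
\end{proof}

\subsection{Bounded Service Times}

\begin{proposition}\label{prop:bounded}
There is a constant $A$ with the following property. Suppose that along the sequence $\delta\to0$, and that $V$ has mean $\rho$, values in $[0,2L]$, and variance $v=o(b)$. Then eventually
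\[
\B(q,Z,V)\le\B(p,b,\rho)+\Ex+\rho b\delta+(1-\kappa)\frac{v}{2d}.
\]
\end{proposition}

\begin{proof}
We separate the outliers of $V$ and $Z$ from their small fluctuations. Let
\[
V^\circ=\begin{cases}V,&|V-\rho|\le\theta\Lambda,\\ \rho,&\text{otherwise},\end{cases}
\qquad
Z^\circ=\begin{cases}Z,&Z\ge b-\theta\Lambda,\\ b,&\text{otherwise}.\end{cases}
\]
Put $N=(V-\rho)1\{V-\rho>\theta\Lambda\}$, $\tilde V=V^\circ+N\ge V$, and $N'=Z^\circ-Z\ge0$. In (L) we eventually have $\rho<\theta\Lambda$, so that $\tilde V=V$ and $V^\circ\le V$.

Let $B$ be the total work of one batch, with service times $\tilde V$ or $V^\circ$. We claim that
\begin{equation}\label{eq:limit}
(B-Z)/b+d\to0\ \text{ in probability},\qquad \E e^{(B-Z)/b}=e^{-d}+o(1).
\end{equation}
Indeed, $Z/b\to1$ in probability by \eqref{eq:Zvar}. If one service time has moment generating function $\varphi$ at a given argument, then $B$ has moment generating function
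\begin{equation}\label{eq:mgf}
\big(1-\hat b(1-1/\varphi)\big)^{-1}
\end{equation}
there, provided the bracket is positive. In (L), $\E B\le\rho b$, and $\varphi\le1+C\rho/b$ at the argument $1/b$. In (S), $q\to1$, and the service time is bounded and tends to $\rho$ in probability. Both cases give \eqref{eq:limit}.

We will use the following observation twice. Suppose that $X_j/b+jd\to0$ in probability for each $j$, and that $\Pr(X_j>-2L)\le Ce^{-j/C}$. Let $w_j\ge0$ be random weights with $\E w_j=1$ and $\E w_j^2\le2$. Then, uniformly in $0\le x\le2L$,
\begin{equation}\label{eq:onejump}
\sum_{j\ge1}\E\big[w_j\min\{x,(x+X_j)^+\}\big]\le b\,\psi(x/b)+o(b).
\end{equation}
To see this, note that $\min\{x,(x+y)^+\}$ is $1$-Lipschitz in $y$, is at most $2L$, and vanishes for $y\le-2L$. At $y=-j\Lambda$ it equals $(x-j\Lambda)^+$. By the Cauchy--Schwarz inequality, each fixed term is within $o(b)$ of this value, and the $j$-th term is at most $Cbe^{-j/(2C)}$.

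\smallskip
\emph{Step 1: outliers of $V$.} For real $x$ and $a_i\ge0$,
\begin{equation}\label{eq:subadd}
x^+-\Big(x-\sum_ia_i\Big)^+=\min\Big(x^+,\sum_ia_i\Big)\le\sum_i\min(x^+,a_i).
\end{equation}
Apply this with $a_i=N_i$. Since $\tilde V_i=\rho+N_i$ when $N_i>0$, symmetry gives
\[
\B(q,Z,\tilde V)-\B(q,Z,V^\circ)\le\sum_{j\ge1}\frac1j\,\E\big[M_j\min\{N,(N+X_j)^+\}\big],
\]
where $X_j=\rho+\sum_{i=2}^{M_j}\tilde V_i-\sum_{i\le j}Z_i$, and $N$ is independent of $(M_j,X_j)$. By \eqref{eq:limit} and Chernoff's bound, \eqref{eq:onejump} applies with $w_j=M_j/(j\hat b)$. So the right side is at most
\[
b^2\,\E\psi(N/b)+o(b^2)\Pr(N>0).
\]
Comparing the sum defining $\psi$ with an integral, by the midpoint inequality for convex functions, we get for $0\le x\le2L$
\[
b^2\psi(x/b)\le\frac{((x-\Lambda/2)^+)^2}{2d}\le\Big(1-\frac{\Lambda}{4L}\Big)\frac{x^2}{2d}\le(1-3\kappa)\frac{x^2}{2d}.
\]
Also $\E N^2\le v$ and $b^2\Pr(N>0)\le Cv$. Hence, eventually,
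\begin{equation}\label{eq:step1}
\B(q,Z,V)\le\B(q,Z,V^\circ)+(1-2\kappa)\frac v{2d}.
\end{equation}

\smallskip
\emph{Step 2: outliers of $Z$, and the batch size.} We show that eventually
\begin{equation}\label{eq:step2}
\B(q,Z,V^\circ)\le\B(p,Z^\circ,V^\circ)+(1-2\kappa)\rho b\delta .
\end{equation}
By \eqref{eq:Zvar}, $\Pr(N'>0)\le C\delta$. Applying \eqref{eq:subadd} with $a_i=N_i'$,
\begin{equation}\label{eq:Zout}
\B(q,Z,V^\circ)-\B(q,Z^\circ,V^\circ)\le\sum_{j\ge1}\E\min\{N',(N'+X_j')^+\},
\end{equation}
where $X_j'=\sum_{i\le M_j}V_i^\circ-b-\sum_{i=2}^jZ_i$ is independent of $N'$.

In (L), every $Z_i$ is at least $b/3$. So \eqref{eq:Zout} is at most $Cb\delta\sum_j\Pr(B_1+\dots+B_j>jb/3)$, where the $B_i$ are independent batches with service times $V^\circ$. Here $0\le V^\circ\le2\theta b$ and $\E V^\circ\le\rho$. At $s=\ln(1/\rho)/(4\theta b)$, convexity gives $\E e^{sV^\circ}\le1+\sqrt\rho/(2\theta b)$. By \eqref{eq:mgf}, $\E e^{sB}\le2$ eventually. Since $e^{-sb/3}=\rho^{1/(12\theta)}\le\rho^2$, the sum is at most $\sum_j(2\rho^2)^j=o(\rho)$. As $\B$ decreases in $q$ and $q\ge p$, \eqref{eq:step2} follows.

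In (S), \eqref{eq:onejump} with $w_j=1$ and \eqref{eq:psiZ} bound \eqref{eq:Zout} by $(\Gamma+o(1))b\delta$. This cost is offset by the smaller batches. A geometric variable with parameter $p$ is obtained from one with parameter $q$ by adding, with probability $\delta$, an independent geometric variable with parameter $p$. So each batch independently gains at least one customer with probability $\delta$. For $a_i\ge0$, convexity gives
\[
\Big(y+\sum_ia_i\Big)^+-y^+\ge\sum_i\big[(y+a_i)^+-y^+\big].
\]
With $y_j=\sum_{i\le M_j}V_i^\circ-\sum_{i\le j}Z_i^\circ$ and an independent copy $V^\circ$, it follows that
\[
\B(p,Z^\circ,V^\circ)-\B(q,Z^\circ,V^\circ)\ge\delta\sum_{j\ge1}\E\big[(y_j+V^\circ)^+-y_j^+\big]\ge\delta\big(\psi(\rho)-o(1)\big).
\]
The last step is Fatou's lemma, since $y_j\to-jd$ and $V^\circ\to\rho$ in probability. Now $\psi(\rho)=\psi(1)-\rho$ and $b\to1$. The net cost is therefore at most $(\rho+\Gamma-\psi(1)+o(1))b\delta$, which gives \eqref{eq:step2}.

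\smallskip
\emph{Step 3: small fluctuations.} Let $D=v+\rho b\delta$. We show that eventually
\begin{equation}\label{eq:step3}
\B(p,Z^\circ,V^\circ)\le\B(p,b,\rho)+\Ex+\kappa D/2 .
\end{equation}
Together with \eqref{eq:step1} and \eqref{eq:step2}, this proves the proposition.

From now on $M_j$ has parameter $p$, so that $\Pr(M_j=n)=j\beta_{n,j}/n$. Then
\begin{equation}\label{eq:expand}
\B(p,Z^\circ,V^\circ)=\sum_{n\ge j\ge1}\frac{\beta_{n,j}}n\,\E(G_{n,j}+\Delta_{n,j})^+,\qquad
\Delta_{n,j}=Q_n+n\mu+\sum_{i\le j}(b-Z_i^\circ),
\end{equation}
where $\mu=\E V^\circ-\rho$ and $Q_n=\sum_{i\le n}(V_i^\circ-\rho-\mu)$. The summands of $Q_n$ are centered, have variance at most $v$, and are bounded in absolute value by $2\theta\Lambda$. Moreover
\[
|\mu|\le\min\{2\rho,\ v/(\theta\Lambda)\},\qquad \E(b-Z^\circ)\le b\delta,\qquad \E(b-Z^\circ)^2\le\tfrac43b^2\delta .
\]

\emph{Far pairs.} In (L) we have $\mu\le0$. In (S) we have $\mu=o(1)$, and a far pair has $n\le jb/\rho$. So eventually $n\mu\le j\theta\Lambda$ for all far pairs. Since also $b-Z^\circ\le\theta\Lambda$, we get $G_{n,j}+\Delta_{n,j}\le Q_n-j\Lambda/4$. We use
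\[
(x-a)^+\le x^4/a^3,\qquad \E Q_n^4\le4\theta^2\Lambda^2nv+3n^2v^2,\qquad \E M_j=jb,\qquad \E M_j^2\le2j^2b^2 .
\]
The far pairs then contribute at most
\begin{equation}\label{eq:far}
\sum_{j\ge1}\frac{64\,(4\theta^2\Lambda^2jbv+6j^2b^2v^2)}{j^4\Lambda^3}\le\Big(\frac{320\theta^2}{d}+o(1)\Big)v\le\Big(\frac\kappa8+o(1)\Big)D .
\end{equation}

\emph{Near pairs.} For an integer $m\ge jb/(2\rho)$, Doob's inequality gives
\begin{equation}\label{eq:doob}
\E\max_{n\le m}\Delta_{n,j}^2\le3\Big(4mv+m^2\mu^2+\tfrac43j^2b^2\delta\Big)\le C\,\frac{m^2\rho}{b}\,D .
\end{equation}
Here we used $m\le2m^2\rho/b$, $\mu^2\le C\rho v/b$, and $jb\le2m\rho$. For all real $G$ and $\Delta$,
\begin{equation}\label{eq:corner}
(G+\Delta)^+\le G^++\Delta\,1\{G>0\}+(|\Delta|-|G|)^+ .
\end{equation}
Substituted in \eqref{eq:expand}, the first term of \eqref{eq:corner} sums to $\B(p,b,\rho)$. To bound the others, note that by \eqref{eq:near} there are at most $np$ near pairs with a given $n$. Lemma~\ref{lem:binom} then gives
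\begin{equation}\label{eq:nearsum}
\sum_{(n,j)\text{ near}}\beta_{n,j}(1+np)\le C\omega b .
\end{equation}
If $G_{n,j}>0$, then $\E\Delta_{n,j}\le n|\mu|+jb\delta\le CnD/b$. So the second term of \eqref{eq:corner} contributes at most $C\omega D$. For the third term we distinguish three kinds of near pairs, and use $(x-g)^+\le x^2/(4g)$ for $g>0$.

(i) Pairs with $G_{n,j}\ge j\Lambda/2$. By \eqref{eq:doob} with $m=n$, such a pair contributes at most $C\beta_{n,j}\,np\,D/b$. By \eqref{eq:nearsum}, the total is at most $C\omega D$.

(ii) Pairs with $\rho d/2<|G_{n,j}|<j\Lambda/2$. Fix $j$, and let $x=\max_{n\le m}|\Delta_{n,j}|$ with $m=\lfloor2jb/\rho\rfloor$. The values $G_{n,j}$ are spaced by $\rho$. So the sum over these pairs satisfies
\[
\sum_n(|\Delta_{n,j}|-|G_{n,j}|)^+\le2\sum_{k\ge0}\big(x-(k+\tfrac12)\rho d\big)^+\le\frac{x^2}{\rho d}.
\]
Also $\beta_{n,j}/n\le2\rho\,\omega e^{-j/12}/(jb)$, and $\E x^2\le Cj^2bD/\rho$ by \eqref{eq:doob}. Summing over $j$, the total is at most $C\omega D/\rho$.

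(iii) Resonances. Let $\gamma=\max(|G_{n,j}|,Aj^3\beta_{n,j})$. Then
\[
(|\Delta_{n,j}|-|G_{n,j}|)^+\le\big(\gamma-|G_{n,j}|\big)+\frac{\Delta_{n,j}^2}{4\gamma}.
\]
After weighting by $\beta_{n,j}/n$, the first terms sum to $\Ex$. By \eqref{eq:doob} and $n\rho/b\le2j$, the second terms sum to at most
\[
\sum_{(n,j)\in\Res}\frac{\beta_{n,j}}{n}\cdot\frac{Cn^2\rho D}{4bAj^3\beta_{n,j}}\le\frac{CD}{A}\sum_{j\ge1}\frac1{j^2}.
\]
We now fix $A$ so that this is at most $\kappa D/8$.

Since $\omega/\rho\to0$, these estimates and \eqref{eq:far} bound \eqref{eq:expand} by $\B(p,b,\rho)+\Ex+(\kappa/4+o(1))D$. This proves \eqref{eq:step3}.
\end{proof}

\subsection{General Service Times}

Take $A$ from Proposition~\ref{prop:bounded}. Suppose that the upper bound in \eqref{eq:main} fails no matter how small $\rho_0$, or $c_0$, is chosen. Then there is a sequence of queues with
\begin{equation}\label{eq:violate}
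\W(U,V)>\bar\Theta+\Ex .
\end{equation}
Let $\eta_*=(c+d^2)/(2d)-\Theta_0-\Ex$. By \eqref{eq:idle}, inequality \eqref{eq:violate} says that $\eta<\eta_*$. In particular $0<\eta_*\le b/(2d)$. We will show that eventually $\eta\ge\eta_*$, which is a contradiction.

Call a service \emph{long} if it exceeds $L$, and let $\epsilon=\Pr(V>L)$. Let $V_1^*$ have the law of $V$ given $V\le L$. Denote its mean by $\rho-t$ and its variance by $v$. Then
\[
t=\frac{\E[(V-\rho)1\{V>L\}]}{1-\epsilon}\ge\epsilon(L-\rho).
\]
By Proposition~\ref{prop:close}, we have $\delta\to0$, $\epsilon\to0$ and $t\to0$, and
\begin{equation}\label{eq:vsmall}
v\le\E(V_1^*-\rho)^2\le\frac{L\,\E|V-\rho|}{1-\epsilon}=o(b).
\end{equation}
We mark quantities of the queue $(U,V_1^*)$ with the subscript $1$. For example, $d_1=d+t$.

The variable $V_1^*+t$ satisfies the hypotheses of Proposition~\ref{prop:bounded}. Using \eqref{eq:batch} and the monotonicity of $\B$,
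\[
\W(U,V_1^*)\le(\hat b-1)(\rho-t)+\B(q,Z,V_1^*+t)\le\Theta_0+\Ex-t(\hat b-1)+(1-\kappa)\frac v{2d}.
\]
Here the term $\rho b\delta$ of Proposition~\ref{prop:bounded} has cancelled, because $\rho(\hat b-1)=\rho c-\rho b\delta$. Eventually $1/d_1\ge(1-\kappa)/d$. Applying \eqref{eq:idle} to the queue $(U,V_1^*)$ then gives
\begin{equation}\label{eq:etagain}
\eta_1-\eta_*\ge t\Big(\hat b-\frac12-\frac{c}{2d^2}\Big)=tb\Big(\frac12-o(1)\Big)\ge\frac{tb}4 .
\end{equation}
So removing the long services increases $\eta$ beyond $\eta_*$, by a margin proportional to $t$. It remains to show that they cannot take this margin back.

Let $f(x)=(x-\eta_*)^2$, so that $\E f(I)-\eta_*^2=2\,\E I\,(\eta-\eta_*)$. Since $f\ge0$, we may discard all busy cycles that contain a long service:
\[
\E f(I)\ge\E\big[(1-\epsilon)^{\tau_1}f(I_1)\big]\ge\E f(I_1)-\epsilon\,\E[\tau_1f(I_1)].
\]
We have $0\le I_1\le U_{\tau_1}$, and hence $f(I_1)\le\eta_*^2+U_{\tau_1}^2$. The event $\{\tau_1\ge n\}$ is independent of $U_n$. So by \eqref{eq:sparre},
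\[
\E[\tau_1f(I_1)]\le\eta_*^2\,\E\tau_1+b\sum_{n\ge1}n\Pr(\tau_1\ge n)=\E\tau_1\big(\eta_*^2+b(1+\chi)\big),
\]
where $\chi=\sum_{n\ge1}\Pr(S_n>0)$ is computed in the queue $(U,V_1^*)$.

To bound $\chi$, take $s=d/(2b)$. Since $sL\le C$ and $\E V_1^*\le\rho$, \eqref{eq:vsmall} gives $\E e^{s(V_1^*-\rho)}\le1+Cs^2\E(V_1^*-\rho)^2=1+o(s)$. With \eqref{eq:chernoffU}, eventually $\E e^{s(V_1^*-U)}\le e^{-d^2/(4b)}$. Therefore $\chi\le4b/d^2$, and $\eta_*^2+b(1+\chi)\le6b^2/d^2$.

Finally, $\E I_1=d_1\E\tau_1\ge d\,\E\tau_1$ and $t\ge\epsilon(L-\rho)\ge12\epsilon b/d^3$. Combining these facts with \eqref{eq:etagain},
\[
2\,\E I\,(\eta-\eta_*)\ge\E\tau_1\Big(2d_1(\eta_1-\eta_*)-\frac{6\epsilon b^2}{d^2}\Big)\ge\E\tau_1\Big(\frac{dtb}{2}-\frac{6\epsilon b^2}{d^2}\Big)\ge0 .
\]
This contradicts \eqref{eq:violate}, and completes the proof of Theorem~\ref{thm:main}.

\section{Conclusion}

We determined the worst-case mean waiting time of the GI/GI/1 queue, given two moments, for most parameters in light traffic and for most small arrival variances at almost every traffic intensity. In these regimes the two-point conjecture fails only in thin windows around the rational values of $b/\rho$, and the widths of the windows are governed by binomial probabilities. The exact value inside the windows remains open. So does the question whether the conjecture holds anywhere when the traffic and the arrival variance are both large. In that range the resonances are no longer rare, and the expansion used here does not apply.

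\appendices

\section{Proof of Lemma~\ref{lem:rare}}\label{app:rare}

Assume $\sigma^2>0$. For $0<x<\rho$, let $V$ take the two values $\rho-x$ and $\rho+\sigma^2/x$, with mean $\rho$. Its variance is then $\sigma^2$. Let $W_x$ be the waiting time for the constant service time $\rho-x$ and the same arrivals. Then $W\ge W_x$, so $Y\le(U-\rho+x-W_x)^+\le U$. As $x\downarrow0$, $W_x$ increases to the waiting time for constant service $\rho$. By dominated convergence, $\limsup\E Y^2$ is at most the value of $\E Y^2$ in that queue. Since $\E Y=d$ throughout, the claim follows from \eqref{eq:idle}.\qed

\section{Proof of Lemma~\ref{lem:semi}}\label{app:semi}

Since $\E[\hat U\mid U]=U$, Jensen's inequality in each term of \eqref{eq:spitzer} gives $\W(U,V)\le\W(\hat U,V)$. In the series for $\W(\hat U,V)$, condition on the number $j$ of nonzero values among $\hat U_1,\dots,\hat U_n$. The terms with $j=0$ sum to $\sum_{n\ge1}(1-q)^n\,\E V=(\hat b-1)\E V$. The terms with $j\ge1$ sum to $\B(q,Z,V)$, because
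\[
\frac1n\binom njq^j(1-q)^{n-j}=\frac1j\Pr(M_j=n).
\]
For $U=U_0$ we have $\hat U=U_0$, $q=p$ and $Z=b$. This proves \eqref{eq:batch}.

Next, let
\[
h(u)=\min(u/E_c,1)-2u/b+u^2/b^2 .
\]
The two moment constraints give $\E h(U)=q-p$. For $u>E_c$ we have $h(u)=(1-u/b)^2$, and for $0\le u\le E_c$ we have $h(u)\ge(1-2\zeta)u/E_c$. Hence $h\ge0$ and $q\ge p$. Under the hypotheses on $\phi$,
\[
q\,\E\phi(1-Z/b)=\E\big[\phi(1-U/b)1\{U>E_c\}\big]+\phi(1-\zeta)\,\E\Big[\frac U{E_c}1\{U\le E_c\}\Big]\le\Gamma\,\E h(U)=\Gamma q\delta .
\]
For \eqref{eq:Zvar}, take $\phi(x)=x^2$ and $\Gamma=\frac43$, and note that $(1-\zeta)^2\le\frac43(1-2\zeta)$ for $0<\zeta\le\frac13$.\qed

\section{Proof of Lemma~\ref{lem:binom}}\label{app:binom}

By \eqref{eq:near}, a near pair has $np\ge j/(2\rho)\ge j/2$. This gives the second inequality of the lemma.

In (L), Chernoff's bound for the lower tail of the binomial distribution gives
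\[
\beta_{n,j}\le e^{-(1-\lambda)^2np/2}\le e^{-np/3}\le e^{-1/(12\rho)}e^{-np/6}
\]
as soon as $(1-\lambda)^2\ge\frac23$.

In (S), we have $n-j>(1-\lambda)n$ and $1-p\le c\le1$. Hence $\beta_{n,j}\le2^nc^{n-j}\le(2c^{1-\lambda})^n$. The claim holds with $\omega=2e^{1/6}c^{1-\lambda}$, as soon as $\omega\le1$.\qed

\end{document}
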